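\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
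\newcommand{\PP}{\mathbb{P}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\til}{\widetilde}

\title{Equivariant conservation of number without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brazelton's equivariant conservation of number from finite groups and sections with simple zeros to compact Lie groups and arbitrary continuous sections. Each piece of the zero locus receives a local index in the Burnside ring, and in the holomorphic case the total is given by Chern numbers of Nash modifications of the fixed loci. It follows that the Burnside ring is a direct summand of $\pi_0^G\MU_G$ for every compact Lie group $G$. For finite groups we characterize the count uniquely, and we extend it to singular varieties in any characteristic. As an application, we count the orbits of lines on an $S_5$-symmetric quintic threefold, and deduce that it contains either infinitely many lines or at most 2675.
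\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical principle of conservation of number does not require the solutions of a problem to be distinct, or even finite in number. Solutions which collide are counted with multiplicity, and a family of solutions contributes an excess term.

In the presence of a finite group $G$, Brazelton proved that any two equivariant sections of a complex $G$-vector bundle have isomorphic $G$-sets of zeros, provided that all their zeros are \emph{simple} \cite[Theorem~1.1]{Bra}. Here we call a zero simple if the derivative of the section there is a complex linear isomorphism. This hypothesis is restrictive, because it cannot be arranged by an equivariant perturbation. For instance, we will see that it fails for the lines on every symmetric quintic threefold.

In this work we remove both the hypothesis on the zeros and the finiteness of the group. Our counts lie in tom Dieck's Burnside ring $A(G)$. This is the free abelian group on the orbits $[G/H]$ whose Weyl group $W_GH=N_GH/H$ is finite.

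\begin{theorem}\label{thm:main}
\textit{(Equivariant conservation of number)} Let $G$ be a compact Lie group, and let $E\to M$ be a complex $G$-vector bundle of rank $n$ over a closed almost complex $G$-manifold of complex dimension $n$. There is an Euler number $n(E)\in A(G)$ with the following property. For \emph{any} continuous equivariant section $\sigma$, and any decomposition of its zero locus $Z(\sigma)$ into invariant clopen subsets $C_i$, we have
\[
n(E)=\sum_i \ind_{C_i}(\sigma),
\]
where the local index $\ind_C(\sigma)\in A(G)$ depends only on the germ of $(M,E,\sigma)$ along $C$. Moreover:
\begin{enumerate}
\item If $C$ is a submanifold, $\sigma$ is smooth near $C$, and $d\sigma$ is complex linear along $C$ with kernel $TC$, then $\ind_C(\sigma)=n(\coker d\sigma\to C)$. In particular an orbit $G\cdot x$ of simple zeros has index $[G/G_x]$.
\item If $M$, $E$ and $\sigma$ are holomorphic near an isolated zero $x$, then $\ind_{G\cdot x}(\sigma)$ is a nonempty finite $G$-set mapping onto $G\cdot x$. It is the set of zeros into which $G\cdot x$ splits under a general local equivariant holomorphic perturbation.
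\item If $E_x\cong T_xM$ as representations of $G_x$ for all $x\in C$, then the mark of $\ind_C(\sigma)$ at any $H$ with finite Weyl group is the ordinary index of $\sigma\colon M^H\to E^H$ along $C^H$.
\item If $M$ and $E$ are holomorphic, then
\[
n(E)=\sum_{(H)}\frac{1}{|W_GH|}\Big(\sum_Y\int_{\til Y}c_{\dim Y}(Q)\Big)[G/H].
\]
Here $Y$ runs over the components of $M^H$ with generic isotropy group $H$ and $\dim Y=\rk E^H|_Y$, and $Q\to\til Y$ is the Nash bundle of Definition~\ref{def:nash}.
\end{enumerate}
\end{theorem}

Brazelton's conservation of $G$-sets follows from part (1). His proof rests on the injectivity of the unit map from $A(G)$ to homotopical bordism, which we strengthen as follows.

\begin{theorem}\label{thm:intro-split}
For every compact Lie group $G$, the unit $A(G)\to\pi_0^G\MU_G$ has an additive retraction $\rho$ which sends the $\MU_G$-valued Euler number of $E$ to $n(E)$. If $G$ is finite, then $\rho$ is the only homomorphism which correctly counts the zeros of general equivariant sections of sufficiently positive algebraic bundles, in the sense of Theorem~\ref{thm:unique}.
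\end{theorem}

One property of the transverse theory is necessarily lost: no Euler number in the Burnside ring which extends Brazelton's to all bundles can commute with restriction to subgroups (Proposition~\ref{prop:nogo}). On the other hand, for finite groups neither smoothness nor the complex numbers are needed.

\begin{theorem}\label{thm:intro-alg}
Let a finite group $G$ act on a projective scheme $M$ over an algebraically closed field, whose characteristic may divide $|G|$, and let $E\to M$ be a $G$-vector bundle. Then equivariant algebraic sections have local indices in $A(G)$ whose sum is independent of the section. An orbit of isolated zeros contributes a finite $G$-set, and an orbit of simple zeros contributes itself. For smooth complex varieties these are the indices of Theorem~\ref{thm:main}.
\end{theorem}

As an illustration, consider the quintic threefolds in $\PP^4$ defined by symmetric polynomials. Let $C_2^o$ and $C_2^e$ be the subgroups of $S_5$ generated by a transposition and by a double transposition.

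\begin{theorem}\label{thm:intro-quintic}
On any complex symmetric quintic threefold, the local indices of the lines add up to
\[
11[S_5/e]+2[S_5/C_2^o]+17[S_5/C_2^e]+5[S_5/C_3]+[S_5/D_8].
\]
If there are finitely many lines, then they form a quotient of this $S_5$-set, and so there are at most $2675$ of them.
\end{theorem}

The classical number $2875$ is recovered by counting the orbits $S_5/C_3$ twice.

\subsection{Related work}
Damon \cite{Dam} studied equivariant degrees valued in representations. Bethea and Wickelgren \cite{BW} define an equivariant degree for compact Lie groups, and use it to compute Euler numbers when the group is finite and the zeros are simple.

The closest earlier work comes from symplectic topology. Fukaya and Ono \cite{FO} proposed to count zeros on orbifolds one isotropy type at a time, using equivariant polynomial perturbations. This was developed by Parker \cite{Par} and carried out by Bai and Xu \cite{BX}. Abouzaid and Bai \cite{AB} then showed that geometric complex bordism splits off homotopical bordism for every finite group. Thus \emph{for finite groups}, the existence of a conserved integral count on manifolds, and of a retraction onto $A(G)$, is already known. What we add is the case of compact Lie groups, the formula in Theorem~\ref{thm:main}(4), uniqueness, and Theorems~\ref{thm:intro-alg} and~\ref{thm:intro-quintic}. Bai and Xu ask for an algebro-geometric interpretation of their classes. We expect that our numbers agree with their zero-dimensional counts, but we do not prove this. Nor do we extend the results of \cite{AB} in positive degrees.

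We take from Fukaya and Ono the use of equivariant polynomials and of their universal zero locus. Our definition of the index is modeled on MacPherson's local Euler obstruction \cite{Mac}, in the form given by Brasselet and Schwartz \cite{BS}; see \cite{EG} for an equivariant version of that invariant.

\subsection{Outline}
In Section~\ref{sec:nash} we count zeros with a given isotropy group on a complex manifold, and show that the count is invariant under stabilization. This lets us pass to almost complex manifolds in Section~\ref{sec:models}. In Section~\ref{sec:conservation} we prove Theorems~\ref{thm:main} and~\ref{thm:intro-split}. In Section~\ref{sec:alg} we prove Theorem~\ref{thm:intro-alg}, and in Section~\ref{sec:quintic} we prove Theorem~\ref{thm:intro-quintic}.

\section{Nash bundles of invariant sections}\label{sec:nash}

An equivariant section is forced to degenerate wherever the isotropy jumps. In this section we modify the fixed loci so as to divide out this forced vanishing.

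\subsection{Basic definitions}
Throughout, $G$ is a compact Lie group and subgroups are closed. Metrics and (almost) complex structures are invariant, and dimensions are complex. We freely use slices, equivariant tubular neighborhoods, equivariant embeddings in representations, and the local finiteness of orbit types \cite{Bre}.

\begin{notation}
Let $\Phi(G)$ be the set of subgroups $H$ with $W_GH$ finite, or equivalently with $(\mathfrak g/\mathfrak h)^H=0$. For a $G$-manifold $M$, put $M_H=\{x\in M: G_x=H\}$.
\end{notation}

If $H\in\Phi(G)$ and $H\le K$, then $(\mathfrak g/\mathfrak k)^H=0=(\mathfrak k/\mathfrak h)^H$. Hence $K\in\Phi(G)$ and $H\in\Phi(K)$, and $H$ has finitely many fixed points on each orbit. The \emph{marks} $[G/K]\mapsto|(G/K)^H|$, for $H\in\Phi(G)$, are jointly injective on $A(G)$. The isomorphism $\pi_0^G\mathbb S\cong A(G)$ sends a self-map $g$ of a representation sphere to the element with marks $\deg g^H$ \cite[Chapters 5 and 8]{tD79}.

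We fix $H\in\Phi(G)$ until the end of Section~\ref{sec:models}.

\begin{lemma}\label{lem:slice}
A slice at $x\in M^H$ contains a neighborhood of $x$ in $M^H$. The points of $M^H$ near $x$ have finitely many isotropy groups, all contained in $G_x$.
\end{lemma}
\begin{proof}
The tangent space to the orbit of $x$ has no $H$-invariants, so a slice $S$ has $\dim S^H=\dim M^H$ at $x$. Isotropy groups in $S$ lie in $G_x$. There are finitely many orbit types $G/K$ near $x$, and each $K$ has finitely many conjugates containing $H$ because $(G/K)^H$ is finite.
\end{proof}

\begin{definition}
A continuous section $s$ of $E^H$ over an open set $U\subseteq M^H$ is \emph{stratified} if $s(y)\in E_y^{G_y}$ for all $y\in U$. It is \emph{admissible} if in addition $Z(s)$ is compact.
\end{definition}

The restriction of any equivariant section to $M^H$ is stratified.

\subsection{The Nash bundle}
Now let $X$ be a complex $G$-manifold and $E\to X$ a holomorphic $G$-bundle. For $x\in X^H$, let $\cJ_H(E)_x$ be the $\cO_{X^H,x}$-submodule of $\cO(E^H)_x$ generated by the restrictions of the $G_x$-equivariant holomorphic germs of sections of $E$ at $x$. The values of these germs at $x$ fill out $E_x^{G_x}$.

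By averaging, we may identify $(X,E)$ near $x$ with a pair of unitary representations $(V,W)$ of $K=G_x$. By Lemma~\ref{lem:slice} we have $G_y=K_y$ for nearby $y\in X^H$, so $\cJ_H(E)$ can be computed in this linear model.

\begin{lemma}\label{lem:coherent}
Let $s_1,\dots,s_m$ generate the $\C[V]^K$-module of $K$-equivariant polynomial maps $V\to W$. Then they generate $\cJ_H(E)_y$ for every $y\in V^H$. In particular $\cJ_H(E)$ is a coherent sheaf.
\end{lemma}
\begin{proof}
The linear form $\xi\mapsto\langle\xi y,y\rangle$ on $\mathfrak k/\mathfrak h$ is $H$-invariant, hence zero. So $y$ is a critical point of the norm on its orbit $O=K_\C y$. By the Kempf--Ness theorem \cite{KN,Sch}, the orbit $O$ is closed and the stabilizer $L$ of $y$ in $K_\C$ is the complexification of $K_y$.

The subspace $S=(T_yO)^\perp$ is $L$-stable. It contains $V^H$, since $T_yO$ has no $H$-invariants. The map $K_\C\times_LS\to V$ is \'etale along $K_\C\times_L\{y\}$, which it maps isomorphically onto $O$. It therefore identifies the infinitesimal neighborhoods of these orbits.

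Let $e$ be a $K_y$-equivariant germ at $y$. Its $k$-jet along $S$ is $L$-equivariant, so it defines an equivariant map to $W$ from the $k$th infinitesimal neighborhood of $O$. As $O$ is closed, this extends to a polynomial map on $V$, which we may average over $K$. The result agrees with $e$ to order $k$ along $V^H$. Since $k$ is arbitrary, Krull's intersection theorem shows that $e|_{V^H}$ lies in the submodule generated by the $s_i$.
\end{proof}

Call a component $Y$ of an open subset of $X^H$ \emph{principal} if it meets $X_H$, and \emph{balanced} if moreover $\dim Y=\rk E^H|_Y$. If $Y$ is principal, then $Y^\circ=Y\cap X_H$ is the complement of a proper analytic subset by Lemma~\ref{lem:slice}. On $Y^\circ$ we have $\cJ_H(E)=\cO(E^H)$.

\begin{definition}\label{def:nash}
Let $Y$ be principal, and put $r=\rk E^H|_Y$. Local generators $s_1,\dots,s_m$ of $\cJ_H(E)$ define a map from $Y^\circ$ to the Grassmannian of rank $r$ quotients of $\C^m$. Let $\til Y$ be the closure of its graph, and let $Q\to\til Y$ be the universal quotient. We call $Q$ the \emph{Nash bundle}.
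\end{definition}

This is Rossi's modification \cite{Ros} of the sheaf $\cJ_H(E)$. Adding a redundant generator does not change it, so the local constructions glue. We obtain an irreducible reduced complex space with a proper map $\nu\colon\til Y\to Y$, and a bundle map $\phi\colon Q\to\nu^*E^H$. Both are isomorphisms over $Y^\circ$. As a map of sheaves, $\phi$ identifies $Q$ with the subsheaf generated by $\cJ_H(E)$. We may therefore regard sections of $\cJ_H(E)$ as sections of $Q$.

Let $s$ be an admissible section over $Y$. A \emph{lift} of $s$ is a continuous section $\til s$ of $Q$ such that $\re\langle\phi\til s,s\rangle>0$ outside a compact set. The vector $s(y)$ lies in the image of $\phi$ at every point over $y$. So if $\phi^\dagger$ is the adjoint of $\phi$ for some metrics, then $\phi^\dagger s$ is a lift which vanishes exactly over $Z(s)$. Lifts form a convex set, and $\phi^\dagger s$ varies continuously with the metrics. Hence the localized Euler class $e(Q,\til s)\in H_c^{2r}(\til Y;\Z)$ depends only on $s$.

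\begin{definition}\label{def:nH}
For an admissible section $s$ over $U\subseteq X^H$, we put
\[
n_H(s)=\sum_Y\big\langle e(Q,\til s),[\til Y]\big\rangle\in\Z,
\]
where $Y$ runs over the balanced components of $U$.
\end{definition}

\begin{proposition}\label{prop:basic}
The number $n_H(s)$ has the following properties.
\begin{enumerate}
\item[(a)] It is additive over disjoint unions, and is unchanged on shrinking $U$ around $Z(s)$.
\item[(b)] It is invariant under homotopies of stratified sections whose zeros stay in a compact set.
\item[(c)] If $K\ge H$ contains $G_y$ for all $y\in U$, then it is unchanged on replacing $G$ by $K$.
\item[(d)] If $U$ and $s$ are invariant under $N_GH$, then it is divisible by $|W_GH|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (b) follow by using the lift $\phi^\dagger s$, and (c) holds by definition. For (d), note that $W_GH$ acts on $\coprod\til Y$, freely on a dense open set. The stabilizer in $N_GH$ of a point over $y$ lies in $G_y$. It acts trivially on the fiber of $Q$, which is spanned by $G_y$-equivariant germs. So for invariant metrics, $Q$ and $\phi^\dagger s$ descend along the quotient map, which has degree $|W_GH|$.
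\end{proof}

\subsection{Stabilization}
The next result is our main technical tool. Note that the submanifold $f(X)$ in it need not be complex.

\begin{proposition}\label{prop:stab}
Let $p\colon X'\to X$ be an equivariant holomorphic submersion with a smooth equivariant section $f$. Let $B\to X'$ be a holomorphic $G$-bundle, and let $t$ be a smooth equivariant section of $B$ with $Z(t)=f(X)$. Suppose that on $f(X)$ the derivative of $t$ along the fibers of $p$ is a complex linear isomorphism. Then for every admissible section $s$, the section $(p^*s,t)$ of $(p^*E\oplus B)^H$ satisfies
\[
n_H(p^*s,t)=n_H(s).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: approximating $t$.} We may assume that the domain $U$ of $s$ has compact closure in $X^H$. Fix a smooth equivariant isomorphism $B\cong p^*f^*B$ near $f(X)$. Then $t$ identifies a neighborhood of $f(X)$, fiber by fiber, with a neighborhood of the zero section in $f^*B$. For small $\delta>0$ and $x\in\overline U$, let $D_x\subseteq p^{-1}(x)$ be the ball $|t|\le\delta$. A section of $B$ over $D_x$ is now a map from a ball in $B_{f(x)}$ to $B_{f(x)}$, and $t$ is the inclusion.

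Call a holomorphic section $\theta$ of $B$, defined near $D_x$ in $X'$, \emph{good at $x$} if it is $G_x$-equivariant and its restriction to $D_x$ satisfies
\[
|\theta-t|<\delta/2,\qquad \|d\theta-1\|<1.
\]
This condition is convex in $\theta$, and it is open in $x$ by Lemma~\ref{lem:slice}. A good section is injective on $D_x$.

If $\delta$ is small, then good sections exist at every $x\in\overline U$. To see this, cover $f(\overline U)$ by compact subsets of finitely many linear charts centered on it, in which $p$ is a projection and $B$ is trivial. By Lemma~\ref{lem:slice} we may assume that a chart containing $f(x)$ is $G_x$-equivariant. In such a chart, take the first order Taylor polynomial of $t|_{p^{-1}(x)}$ at $f(x)$, extended constantly in the base direction. It is holomorphic and $G_x$-equivariant, and the errors in the two inequalities are uniformly $O(\delta^2)$ and $O(\delta)$.

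We can thus choose a finite partition of unity $\lambda_i$ on $\overline U$, and sections $\theta_i$ which are good at every point of the support of $\lambda_i$. Put $\til t=\sum_i(\lambda_i\circ p)\theta_i$.

\emph{Step 2: the zeros of $\til t$.} Let $Y$ be a component of $U$, and let $Y'\subseteq(X')^H$ be the bundle of open $\delta$-balls over it. We have $\dim Y'-\dim Y=\rk B^H$, and $Y'$ is principal whenever $Y$ is. Assume that $Y'$ is principal. Its Nash bundle splits as $Q'_E\oplus Q'_B$, and $\til t$ is a section of $Q'_B$.

\emph{We claim that if $\til t$ vanishes at $\til y\in\til Y'$, then $Y$ is principal, and the pullbacks of sections of $\cJ_H(E)$ span the fiber of $Q'_E$ at $\til y$.}

Let $y\in Y'$ and $x\in Y$ be the images of $\til y$. The section $\theta=\sum_i\lambda_i(x)\theta_i$ is good at $x$, and it vanishes at $\til y$ as a section of $Q'_B$. In particular $y$ is its unique zero in $D_x$, so $G_y=G_x$. Call this group $K$. Choose $K$-linear coordinates $(v,b)$ centered at $y$ with $p(v,b)=v$, and trivialize $E$ and $B$ equivariantly.

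Choose a holomorphic arc $u\mapsto\til y(u)$ in $\til Y'$ with $\til y(0)=\til y$, whose image $(v(u),b(u))$ has isotropy group $H$ for $u\ne0$. Let $\beta_j$ be $K$-equivariant germs generating $\cJ_H(B)_y$. They generate $Q'_B$ near $\til y$, so along the arc we have $\theta=\sum_jc_j(u)\beta_j$ with $c_j$ holomorphic and $c_j(0)=0$. Since $\partial\theta/\partial b$ is invertible at $y$, the equation
\[
\theta(v,b)=\sum_jc_j(u)\beta_j(v,b)
\]
has a unique small solution $b=g(u,v)$, which is holomorphic. By uniqueness, $g$ is $K$-equivariant in $v$, and $b(u)=g(u,v(u))$. Hence $v(u)$ has the same isotropy group as $(v(u),b(u))$, and so $Y$ is principal.

Now let $e$ be a $K$-equivariant germ of a section of $p^*E$ at $y$, and expand
\[
e(v,g(u,v))=\sum_{k\ge0}u^ke_k(v).
\]
Each $e_k$ is a $K$-equivariant germ of a section of $E$ at $x$. Substitute $v=v(u)$. By Krull's theorem, the restriction of $e$ to the arc lies in the $\C\{u\}$-module generated by $\cJ_H(E)_x$. On the other hand, $\phi$ identifies the restriction of $Q'_E$ to the arc with the module generated by all such $e$. This proves the claim.

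\emph{Step 3: comparing Euler classes.} By a partition of unity, choose a locally finite combination $\til s$ of sections of $\cJ_H(E)$ over $Y$, with continuous coefficients, such that $\re\langle\til s,s\rangle$ is nonnegative everywhere and exceeds $\delta^2$ outside a compact set. Since $\re\langle\til t,t\rangle\ge|t|(|t|-\delta/2)$, the pair $(p^*\til s,\til t)$ is a lift of $(p^*s,t)$ over $Y'$. If $Y$ is not principal, then this lift has no zeros by the claim. It remains to consider the case where $Y$ and $Y'$ are both balanced.

Let $\widehat Y$ be the closure of $Y'\cap p^{-1}(Y^\circ)$ in $\til Y'\times_Y\til Y$, with projection $q\colon\widehat Y\to\til Y$. It is a proper modification of $\til Y'$, so we may compute on it. By the claim, the natural map $q^*Q\to Q'_E$ is an isomorphism near the zeros of $\til t$. The contribution of $Y'$ is therefore
\[
\big\langle q^*e(Q,\til s)\cup e(Q'_B,\til t),[\widehat Y]\big\rangle
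=\big\langle e(Q,\til s),\,q_*\big(e(Q'_B,\til t)\cap[\widehat Y]\big)\big\rangle .
\]
Here $e(Q'_B,\til t)$ is supported on $\{|t|\le\delta/2\}$, where $q$ is proper. The pushforward lies in the top Borel--Moore homology of $\til Y$, so it is a multiple of $[\til Y]$, and the multiple can be read off over $Y^\circ$. There $Q'_B=B^H$, and $\til t$ has degree one on each ball because $|\til t-t|<\delta/2$. So $Y'$ and $Y$ contribute equally.
\end{proof}

\begin{corollary}\label{cor:topinv}
If $\psi\colon E\to E'$ is a smooth equivariant complex linear isomorphism between holomorphic $G$-bundles, then $n_H(\psi s)=n_H(s)$.
\end{corollary}
\begin{proof}
Let $X'\subseteq\Hom(E,E')$ be the bundle of isomorphisms. Apply Proposition~\ref{prop:stab} with $B=p^*\Hom(E,E')$ and $t(a)=a-\psi$. The tautological isomorphism $p^*E\cong p^*E'$ is holomorphic and equivariant, and it takes $(p^*s,t)$ to $(as,t)$. The linear homotopy from this section to $(p^*\psi s,t)$ has constant zero locus.
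\end{proof}

\section{Almost complex manifolds}\label{sec:models}

Here we define $n_H(s)$ when $M$ is only almost complex and $E$ is any complex $G$-bundle. Since $Z(s)$ is compact, we may assume that $M$ is the interior of a compact $G$-manifold with boundary. Then $M$ embeds in a representation, and every $G$-bundle on $M$ is a summand of a trivial one. We write $\tau$ for the tautological section on the total space of a bundle.

\begin{definition}
A \emph{holomorphic model} of $(M,E)$ consists of a complex $G$-bundle $\pi\colon N\to M$, an integrable complex structure on $X=\Tot(N)$, and an equivariant holomorphic structure on $\pi^*(E\oplus N)$. We require the complex structure on $TX|_M=TM\oplus N$ to be equivariantly homotopic to the given one.
\end{definition}

\begin{lemma}\label{lem:exist}
Holomorphic models exist.
\end{lemma}
\begin{proof}
Embed $M$ in a complex representation $V_0$, with real normal bundle $N'$. Choose a complex bundle $T'$ such that $TM\oplus T'=V_1$ is trivial. The normal bundle of $M$ in $V=V_0\oplus V_1$ is then
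\[
N'\oplus TM\oplus T'\cong V_0\oplus T'=:N_0.
\]
The resulting isomorphism $TM\oplus N_0\cong V$ differs from the evident complex linear one by the exchange of two copies of $TM$. This exchange is homotopic to the identity, as $\mathrm{GL}_2(\C)$ is connected.

Let $c\colon M\to\Gr$ be a smooth equivariant map to a Grassmannian which pulls the tautological bundle $\gamma$ back to $E\oplus N_0$. Take for $X$ a tubular neighborhood of $M$ in $V\times\Gr$. Then $N=N_0\oplus c^*T\Gr$, and $\gamma\oplus T\Gr$ is a holomorphic structure on $\pi^*(E\oplus N)$.
\end{proof}

\begin{remark}\label{rmk:linearize}
We will use the following observation twice. Let $t_0$ and $t_1$ be smooth equivariant sections vanishing on an invariant submanifold, whose normal derivatives are homotopic through equivariant isomorphisms. Let $s_0$ and $s_1$ be stratified sections of another bundle which agree on that submanifold and have compact zero locus there. Then near this locus, $(s_0,t_0)$ and $(s_1,t_1)$ are homotopic through stratified sections with the same zeros. Indeed, we can deform each $t_i$ to its linearization, and interpolate linearly between the $s_i$.
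\end{remark}

\begin{proposition}\label{prop:models}
The number $n_H(s):=n_H(\pi^*s,\tau)$ does not depend on the holomorphic model, and it agrees with Definition~\ref{def:nH} when $M$ and $E$ are holomorphic. It satisfies Proposition~\ref{prop:basic}. It is also unchanged by equivariant homotopies of the almost complex structure, and by replacing $(M,E,s)$ with $(\Tot(N),E\oplus N,(s,\tau))$ for any complex $G$-bundle $N$.
\end{proposition}
\begin{proof}
Let $X_i=\Tot(N_i)$ be two models, with holomorphic bundles $\mathcal E_i$. Let $f$ be the composite $X_1\to M\to X_2$. Near its graph in $X_1\times X_2$, put
\[
t(x_1,x_2)=-\exp_{x_2}^{-1}f(x_1)\in T_{x_2}X_2.
\]
The derivative of $t$ in $x_2$ is the identity on the graph. By Proposition~\ref{prop:stab}, the number given by the first model is that of the section $(s,\tau_1,t)$ of $\mathcal E_1\oplus TX_2$. Symmetrically, the second model gives a section $(s,\tau_2,t')$ of $\mathcal E_2\oplus TX_1$.

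Both $(\tau_1,t)$ and $(\tau_2,t')$ cut out the diagonal copy of $M$ transversally, and its normal bundle is $R=TM\oplus N_1\oplus N_2$. The homotopies in the definition of a model give complex linear isomorphisms $N_1\oplus TX_2\cong R\cong N_2\oplus TX_1$ along $M$. Under these, both normal derivatives are homotopic to the identity of $R$. (For the second one we use that $-1$ is homotopic to $1$ on $TM$.) Extend these isomorphisms, and the identity of $E$, over a tubular neighborhood of $M$. The two numbers now agree by Corollary~\ref{cor:topinv} and Remark~\ref{rmk:linearize}.

If $(M,E)$ is holomorphic, then it is a model of itself. Proposition~\ref{prop:basic} is inherited from any model. Finally, a model remains a model after a homotopy of the almost complex structure, and a model of $(\Tot(N),E\oplus N)$ is also one of $(M,E)$.
\end{proof}

\section{Equivariant conservation of number}\label{sec:conservation}

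We now assemble the numbers $n_H$ into local indices, and determine what they count.

\subsection{Local indices}

\begin{definition}
Let $\sigma$ be a continuous equivariant section of $E\to M$, and let $C\subseteq Z(\sigma)$ be invariant, compact and open in $Z(\sigma)$. Choose an invariant open set $U$ with $U\cap Z(\sigma)=C$. The \emph{local index} is
\[
\ind_C(\sigma)=\sum_{(H)}\frac{n_H(\sigma|_{U^H})}{|W_GH|}\,[G/H]\in A(G),
\]
summed over conjugacy classes in $\Phi(G)$. If $M$ is closed, the \emph{Euler number} $n(E)$ is the index of the zero section along $M$.
\end{definition}

The coefficients are integers by Proposition~\ref{prop:basic}(d). The sum is finite because there are finitely many orbit types near $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for parts (2) and (3)]
Every equivariant section is linearly homotopic to the zero section. So $n(E)=\sum_i\ind_{C_i}(\sigma)$ by Proposition~\ref{prop:basic}(a) and (b). Part (4) is Definition~\ref{def:nH} for compact $Y$.

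In part (1), the manifold $C$ is almost complex, its normal bundle $N$ is complex, and $E|_C\cong\coker d\sigma\oplus N$. By Remark~\ref{rmk:linearize}, $\sigma$ is homotopic to $(0,\tau)$ on a tubular neighborhood of $C$, so Proposition~\ref{prop:models} gives the formula. For a finite set $C$ with the zero bundle we have $n_H=|C_H|$, and so the Euler number is $[C]$.
\end{proof}

\subsection{Holomorphic sections}
Call a zero $x$ \emph{rigid} if $G_x\in\Phi(G)$ and $x$ is isolated among the zeros fixed by $G_x$.

\begin{proposition}\label{prop:dynamic}
Let $M$, $E$ and $\sigma$ be holomorphic with $Z(\sigma)$ compact, and let $U$ be a relatively compact invariant neighborhood of $Z(\sigma)$. Let $\Gamma$ be a finite dimensional space of equivariant holomorphic sections which generates $\cJ_H(E)$ for all $H\in\Phi(G)$. Then for almost all small $\eta\in\Gamma$, the index $\ind_{Z(\sigma)}(\sigma)$ is the sum of the orbits of rigid zeros of $\sigma+\eta$ in $U$.
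\end{proposition}
\begin{proof}
For small $\eta$, the sections $\sigma$ and $\sigma+\eta$ have the same index on $U$. Let $Y$ be a principal component of $U^H$, with Nash bundle $Q$ of rank $r$. The space $\Gamma$ generates $Q$, so Sard's theorem gives the following for almost all $\eta$. First, $\sigma+\eta$ is transverse to zero on $Y^\circ$, so its zeros there are rigid exactly when $\dim Y=r$. Second, if $\dim Y=r$, then as a section of $Q$ it has no zeros on the lower dimensional analytic set $\til Y\smallsetminus Y^\circ$. This section of $Q$ is a lift, and its zeros count positively. Hence $n_H$ is the number of rigid zeros with isotropy group $H$. Each orbit $G/H$ contains $|W_GH|$ points with this isotropy group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The orbit of an isolated zero is finite, so we can work on a union of disjoint balls around its points. Let $\Gamma$ be spanned by the generators in Lemma~\ref{lem:coherent}, transported along the orbit. For small $\eta$, the zero locus of $\sigma+\eta$ in each ball is a compact analytic set, hence finite. It is nonempty because an isolated holomorphic zero has positive degree. All of these zeros are rigid, as their isotropy groups have finite index. Now apply Proposition~\ref{prop:dynamic}.
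\end{proof}

\begin{remark}\label{rmk:F}
Let $G$ be finite, let $M$ be a smooth projective variety with quotient map $\pi\colon M\to M/G$, and let $E$ be algebraic. By interpolation along an orbit and averaging, every $G_x$-invariant jet at $x$ is the jet of a local section of $(\pi_*E)^G$. These sections therefore generate each $\cJ_H(E)$. So if $(\pi_*E)^G$ is globally generated, then $n(E)$ is the $G$-set of rigid zeros of a general equivariant section.
\end{remark}

\subsection{Multiplicities}
We return to almost complex manifolds. Say that $E$ has \emph{no excess} on an invariant open set if $\dim(T_yM)^{G_y}\le\dim E_y^{G_y}$ at each of its points $y$ with $G_y\in\Phi(G)$. In this case we can put the zeros of a section into a standard form.

Let $x$ be such a point at which equality holds, and put $K=G_x$. Write $T_xM=V^K\oplus V'$ and $E_x=W^K\oplus W'$, where $V'$ and $W'$ have no invariants. Let $f\colon V'\to W'$ be a general $K$-equivariant polynomial map of large degree. If $H\in\Phi(G)$ is the isotropy group of a nonzero point of $V'$, then $0<\dim(V')^H\le\dim(W')^H$. The fiber over $0$ of the Nash modification of $(V')^H$ is compact, of dimension less than $\rk Q$, and $Q$ is generated by equivariant polynomials. Hence:
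\begin{equation}\label{eq:general}
\text{as a section of $Q$, the map $f$ has no zeros over a neighborhood of $0$.}
\end{equation}

Use exponential coordinates and a $K$-equivariant trivialization of $E$ at $x$. We call $x$ a \emph{standard zero} if on a slice the section has the form $(u,v)\mapsto(\ell u,f(v))$, with $f$ as above and $\ell\colon V^K\to W^K$ a real linear isomorphism. Let $\epsilon_x=\pm1$ record whether $\ell$ preserves orientation. By \eqref{eq:general}, the orbit of a standard zero is isolated among the zeros with isotropy in $\Phi(G)$.

\begin{proposition}\label{prop:standard}
Suppose that $E$ has no excess on a small invariant neighborhood $U$ of $C$. After an equivariant homotopy with compact support in $U$, the zeros of $\sigma$ in $U$ with isotropy in $\Phi(G)$ form finitely many orbits of standard zeros. Each standard zero $x$ contributes $\epsilon_x$ to $n_{G_x}$ and nothing to any other $n_H$, so that
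\[
\ind_C(\sigma)=\sum_{G\cdot x}\epsilon_x[G/G_x].
\]
\end{proposition}
\begin{proof}
We treat the finitely many orbit types in turn, starting with the largest isotropy groups. Let $K\in\Phi(G)$, and suppose that all zeros with larger isotropy are standard. Then the zeros in $U_K$ form a compact set. The finite group $W_GK$ acts freely on $U_K$, so an equivariant perturbation supported near the orbits of these zeros makes $\sigma\colon U_K\to E^K$ smooth near its zeros and transverse to zero. As there is no excess, it has finitely many zeros, and $\dim V^K=\dim W^K$ at each. We may assume that $\sigma|_{U_K}$ is a linear map $\ell$ near each of them. On a small slice, interpolate between $\sigma$ and $(\ell,f)$ with an invariant cutoff function. This does not change $\sigma$ on $U^K$, so any new zeros have smaller isotropy. This completes the inductive step.

By Proposition~\ref{prop:basic}(c) and Proposition~\ref{prop:models}, the contribution of a standard zero can be computed in the linear model, with its constant complex structure. For $H=K$ it is $\epsilon_x$. For a smaller isotropy group $H$, the Nash modification of $(T_xM)^H$ is the product of $V^K$ with that of $(V')^H$. By \eqref{eq:general}, the lift $(\ell,f)$ has no zeros there.
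\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The condition $E_x\cong T_xM$ persists on a neighborhood of $C$, so there is no excess. At each standard zero we have $V'\cong W'$, so the general map $f$ has invertible derivative at $0$. Hence after the homotopy of Proposition~\ref{prop:standard}, every zero $x$ of $\sigma\colon U^H\to E^H$ is nondegenerate of sign $\epsilon_x$. The ordinary index is thus $\sum_{G\cdot x}\epsilon_x|(G/G_x)^H|$, which is the mark of $\ind_C(\sigma)$.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $G$ be finite, let $M$ be closed, and suppose that $E$ has no excess. Let $F$ be a component of $M^H$ with $\dim F=\rk E^H|_F$. Then
\[
\int_Fe(E^H)=\sum_{K\ge H}\ \sum_{Y}\mu_H(Y)\,n_K(\sigma|_Y),
\]
where $Y$ runs over the balanced components of $M^K$ contained in $F$. Here $\mu_H(Y)$ is the least multiplicity at $0$ of $f^H$, as $f$ ranges over the $K$-equivariant polynomial maps $V'\to W'$ at a point of $Y^\circ$.
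\end{corollary}
\begin{proof}
Make all zeros of $\sigma$ standard. A general $f$ attains the least multiplicity by semicontinuity. So a zero $x\in Y^\circ$ has local degree $\epsilon_x\mu_H(Y)$ as a zero of $\sigma|_F$, and the signs $\epsilon_x$ of these zeros add up to $n_K(\sigma|_Y)$.
\end{proof}

\subsection{Homotopical bordism}
Recall from \cite{tD70} that $\pi_0^G\MU_G$ is the colimit of the sets $[S^V,\Th(\gamma)]^G$ over complex representations $V$, where $\gamma$ is the universal $G$-bundle of rank $\dim V$. In the notation of Lemma~\ref{lem:exist}, the $\MU_G$-valued Euler number $[M,E]$ is represented by the collapse map followed by the zero section and a classifying map:
\[
S^V\to\Th(N_0)\to\Th(E\oplus N_0)\to\Th(\gamma).
\]
For a bundle of arbitrary rank, the same recipe gives a class $[M,E]\in\pi_*^G\MU_G$.

\begin{theorem}\label{thm:split}
For any compact Lie group $G$ there is a homomorphism $\rho\colon\pi_0^G\MU_G\to A(G)$, left inverse to the unit, with $\rho[M,E]=n(E)$.
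\end{theorem}
\begin{proof}
Given $g\colon S^V\to\Th(\gamma)$, let $U\subseteq V$ be the preimage of the complement of the base point. On $U$ the map $g$ is an equivariant section, with compact zero locus, of a pullback of $\gamma$. Let $\rho(g)$ be its index. This is locally constant along a homotopy of $g$, by Proposition~\ref{prop:basic}(a) and (b). It is unchanged by suspension, by Proposition~\ref{prop:models}. It is additive, since a sum can be represented on a disjoint union of open sets.

For the representative of $[M,E]$ above, the section is $(0,\tau)$ on $\Tot(N_0)$. So $\rho[M,E]=n(E)$ by Proposition~\ref{prop:models}. If instead $g$ comes from a self-map of $S^V$, then the bundle is trivial with fiber $V$. The proof of Theorem~\ref{thm:main}(3) is local, and shows that $\rho(g)$ has marks $\deg g^H$. Hence $\rho$ is left inverse to the unit.
\end{proof}

\begin{theorem}\label{thm:unique}
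Let $G$ be finite. Then $\rho$ is the only homomorphism $\pi_0^G\MU_G\to A(G)$ with the following property. Whenever $E$ is an algebraic $G$-bundle of rank $\dim M$ on a smooth projective $G$-variety $M$, and $(\pi_*E)^G$ is globally generated, it sends $[M,E]$ to the $G$-set of rigid zeros of a general equivariant section.
\end{theorem}
\begin{proof}
The map $\rho$ has this property by Remark~\ref{rmk:F}. As $A(G)$ is torsion free, it suffices to show that these classes span $\pi_0^G\MU_G\otimes\Q$. We use two standard facts.
\begin{itemize}
\item Rationally, the geometric fixed point maps $\Phi^H$ are jointly injective, and the kernel of $\Phi^G$ is spanned by transfers from proper subgroups \cite[Appendix~A]{GM}.
\item The ring $\pi_*\Phi^G\MU_G$ is the bordism ring of stably complex manifolds with a virtual normal $G$-bundle having no invariants. As an $\MU_*$-algebra it is generated by the classes $x_{\alpha,i}=(\PP^i,\cO(1)\otimes\alpha)$ and $x_{\alpha,0}^{-1}$, for $i\ge0$ and $\alpha$ a nontrivial irreducible representation \cite{tD70,Sin}.
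\end{itemize}

Let $R(G)\subseteq\pi_*^G\MU_G\otimes\Q$ be the span of the classes of all algebraic bundles, of any rank, on smooth projective $G$-varieties. It is a subring containing $\MU_*\otimes\Q$, and induction of varieties gives $\Tr_H^GR(H)\subseteq R(G)$. We claim that $R(G)$ is everything. By induction on $|G|$, it is enough to see that $\Phi^GR(G)$ contains the generators above.

The bundle $\alpha$ over a point gives $x_{\alpha,0}^{-1}$. If $\dim\alpha>1$, then $\PP(\C^{i+1}\oplus\alpha)$ gives $x_{\alpha,i}$. If $\alpha$ is a character of order $k$, then this projective space gives $x_{\alpha,i}+x_{\bar\alpha,0}^{i+1}$, and the Fermat curve of degree $k$ in $\PP(\C^2\oplus\bar\alpha)$ gives $kx_{\bar\alpha,0}$. This proves the claim.

Finally, let $L$ be the pullback of an ample line bundle on $M/G$. Isotropy groups act trivially on its fibers. So the characteristic numbers of each $\Phi^H[M,E\otimes L^j]$ are polynomials in $j$, and hence $[M,E\otimes L^j]$ is rationally a polynomial in $j$. Its value at $0$ is a linear combination of its values at large $j$, for which $(\pi_*(E\otimes L^j))^G$ is globally generated.
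\end{proof}

This proves Theorem~\ref{thm:intro-split}. Abouzaid and Bai remark that their splitting is unlikely to be compatible with restriction or with module structures \cite[\S1.1]{AB}. In fact no splitting can be.

\begin{proposition}\label{prop:nogo}
There is no assignment of Euler numbers in the Burnside ring to all equivariant complex bundles which commutes with restriction to subgroups, and which returns the zero locus for sections with simple zeros. The unit $A(C_4)\to\pi_0^{C_4}\MU_{C_4}$ has no $A(C_4)$-linear retraction.
\end{proposition}
\begin{proof}
Let $C_4$ act on $\PP^1$ by $[x:y]\mapsto[ix:y]$, and linearize $E=\cO(3)$ so that $x^3$ is invariant. The section $x^3-xy^2$ is $C_2$-equivariant, and its zeros are simple and form the $C_2$-set $[C_2/C_2]+[C_2/e]$. But $[C_2/e]$ has even coefficient in the restriction of any element of $A(C_4)$. This proves the first statement. It also shows that
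\[
[C_4/C_2]\cdot[\PP^1,E]=\Tr_{C_2}^{C_4}\Res_{C_2}^{C_4}[\PP^1,E]=[C_4/C_2]+[C_4/e],
\]
which is not a multiple of $[C_4/C_2]$ in $A(C_4)$.
\end{proof}

\section{Singular varieties and arbitrary characteristic}\label{sec:alg}

In this section $G$ is finite, and $E$ is a $G$-bundle on a projective scheme $M$ over an algebraically closed field. A simple zero is a smooth point of $M$ at which the section vanishes with invertible derivative. Let $\pi\colon M\to X=M/G$ be the quotient map, and put $\cF=(\pi_*E)^G$.

Choose a vector bundle $P$ of some rank $m$ on $X$, with a surjection $P\to\cF$. Let $\cZ'\subseteq\Tot(\pi^*P)$ be the scheme-theoretic kernel of $\pi^*P\to E$. Let $\cZ\subseteq\Tot(P)$ be its image, with the reduced structure. The part of $\cZ$ lying over orbits of type $G/H$ is locally closed. We define the cycle $\zeta_H$ to be the sum of the closures of its $m$-dimensional irreducible components.

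After adding a trivial summand to $P$, an equivariant section $\sigma$ lifts to a section $\hat\sigma\colon X\to\Tot(P)$. This is a regular embedding of codimension $m$, and $\hat\sigma^{-1}(\cZ)=\pi(Z(\sigma))$ as sets. The refined Gysin map \cite[\S6.2]{Ful} gives a zero-cycle class $\hat\sigma^!\zeta_H$ on $\pi(Z(\sigma))$.

\begin{definition}
For an invariant clopen subset $C\subseteq Z(\sigma)$, we put
\[
\ind_C(\sigma)=\sum_{(H)}\deg\big(\hat\sigma^!\zeta_H\big|_{\pi(C)}\big)\,[G/H].
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:intro-alg}]
\emph{Independence of choices.} Let $q\colon P'\to P$ be a surjection over $\cF$ with $q\hat\sigma'=\hat\sigma$. Then $\zeta'_H=q^*\zeta_H$, and $(\hat\sigma')^!q^*=\hat\sigma^!$ by \cite[\S6.5]{Ful}. Any two choices $(P_i,\hat\sigma_i)$ are dominated in this way by a bundle which surjects onto $P_1\times_\cF P_2$ and to which $(\hat\sigma_1,\hat\sigma_2)$ lifts.

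\emph{Conservation.} Any two sections lift to a common $P$. As a map to the Chow group of $X$, the Gysin map of any section of $P$ is inverse to flat pullback \cite[\S6.5]{Ful}. So the total degree of $\hat\sigma^!\zeta_H$ is independent of $\sigma$.

\emph{Isolated zeros.} Over an isolated zero, $\hat\sigma$ meets each component of $\zeta_H$ properly or not at all. The coefficients of the index are then nonnegative by \cite[\S7.1]{Ful}.

\emph{Simple zeros.} Let $x$ be a simple zero. Near $\pi(x)$, identify $\Tot(P)$ with $X\times\mathbb A^m$ so that $\hat\sigma$ becomes the zero section. Then $\cZ'$ is cut out by a section $\sigma+\sum c_is_i$, where the $c_i$ are the coordinates on $\mathbb A^m$. So $\cZ'\to\mathbb A^m$ is \'etale at $(x,0)$. The group $G_x$ fixes this point and acts over $\mathbb A^m$, so it acts trivially on a neighborhood of it. Thus near $z=(\pi(x),0)$, all of $\cZ$ lies over orbits of type $G/G_x$. Consider the maps of completed local rings
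\[
\widehat\cO_{\mathbb A^m,0}\to\widehat\cO_{\cZ,z}\to\Big(\prod_{y\in G\cdot x}\widehat\cO_{\cZ',(y,0)}\Big)^G\cong\widehat\cO_{\mathbb A^m,0}.
\]
The composite is the identity. The second map is injective, because $\cZ$ is the reduced image of a finite map. So $\cZ\to\mathbb A^m$ is \'etale at $z$, and the index is $[G/G_x]$.

\emph{Comparison.} Let $M$ be a smooth complex variety. By Remark~\ref{rmk:F}, $P$ surjects onto the Nash bundle $Q$ of each principal component $Y$ of $M^H$. The total space of the kernel has dimension $m+\dim Y-\rk Q$. The kernels over the balanced components therefore push forward to $|W_GH|\,\zeta_H$. Their refined intersection with $\hat\sigma$ is the top Chern class of $Q$ localized at the section $\sigma$ \cite[\S14.1]{Ful}. This section of $Q$ is a lift, so the degree over $C$ is the number $n_H$ of Definition~\ref{def:nH}.
\end{proof}

\section{The 2875 lines on a symmetric quintic threefold}\label{sec:quintic}

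Let $G=S_5$ permute the coordinates of $V=\C^5$, and let $M=\Gr(2,V)$ have tautological bundle $\mathcal S$. A symmetric quintic defines an equivariant section of $E=\Sym^5\mathcal S^*$, whose zeros are its lines. Classically $\int_Me(E)=2875$ \cite{EH}.

\begin{lemma}\label{lem:strata}
The bundle $E$ has no excess. The balanced components for nontrivial subgroups are among the following, up to conjugacy:
\begin{center}
\begin{tabular}{l|l|l|l}
Subgroup $K$ & Component $Y$ & $\int_Ye(E^K)$ & $|W_GK|$\\ \hline
$C_2^o$ & $\PP^3$ & $15$ & $6$\\
$C_2^e$ & $\PP^2\times\PP^1$ & $70$ & $4$\\
$C_3$ & two copies of $\PP^2$ & $10$ each & $4$\\
$D_8$ & the line $[u:-u:v:-v:0]$ & $1$ & $1$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $K\ne e$ be the isotropy group of a plane $S\subseteq V$. Put
\[
d=\dim\Hom(S,V/S)^K,\qquad r=\dim(\Sym^5S^*)^K,\qquad j=\dim S^K,
\]
and let $o$ be the number of orbits of $K$ on the five coordinates. We must show that $d\le r$ and find the cases of equality.

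Unless $K=C_2^e$, no nontrivial irreducible representation occurs twice in $V|_K$. Indeed, an abelian subgroup acts transitively on each orbit, so each orbit is multiplicity free. For orbits of sizes $3$ and $2$, a $3$-cycle distinguishes their nontrivial constituents. Two orbits of size $2$ give the same character only for $C_2^e$. It follows that $d=j(o-j)$, except that $d=3$ when $K=C_2^e$ and $j=1$.

If $j=2$, then $d\le4<6=r$.

If $j=1$, then $S=1\oplus\chi$ for a character $\chi$ of some order $a\ge2$, and $r=1+\lfloor5/a\rfloor$. Some orbit has size at least $a$, so $o\le6-a$. Hence $d\le r$, with equality exactly for $K=C_2^o$, $C_2^e$ and $C_3$. In these cases $Y=\PP(V^K)\times\PP(V_\chi)$, where $V_\chi$ is the $\chi$-eigenspace. The bundle $E^K$ is the sum of the $\cO(5-i,i)$ over multiples $0\le i\le5$ of $a$. The Euler numbers are thus $5\cdot3\cdot1=15$, the coefficient $70$ of $h^2k$ in $5h(3h+2k)(h+4k)$, and $5\cdot2=10$.

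If $j=0$, then $d=0$. If also $r=0$, then every symmetric quintic vanishes on $S$. In terms of elementary symmetric polynomials, this forces $e_1=e_5=0$ on $S$, and either $e_2=0$ or $e_3=0$. The first locus is a union of five smooth conics. The second is the union of the $15$ translates of the line in the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-quintic}]
We apply Corollary~\ref{cor:mult}, so we first need the multiplicities. In the two rows of order two, $T_xM$ and $E_x$ have the same dimension and the same invariants, so they are isomorphic. In the last row the center of $D_8$ acts on both by $-1$, so each is three copies of the two-dimensional irreducible representation. All multiplicities in these rows are therefore $1$. For $C_3$ we have
\[
T_xM=(1+\bar\chi)(2+\bar\chi)=2+\chi+3\bar\chi,\qquad E_x=2+2\chi+2\bar\chi.
\]
These are not isomorphic, so $\mu_e\ge2$. The sum of a linear isomorphism with the map $z\mapsto z^2$ from $\bar\chi$ to $\chi$ shows that $\mu_e=2$.

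Of the $15$ lines with isotropy $D_8$, three lie in the component $\PP^3$ fixed by $(1\,2)$. Three are fixed by $(1\,2)(3\,4)$; one of these is its $(-1)$-eigenspace, and the other two lie in $\PP^2\times\PP^1$. Hence
\[
n_{D_8}=1,\qquad n_{C_2^o}=15-3=12,\qquad n_{C_2^e}=70-2=68,\qquad n_{C_3}=20.
\]
These four subgroups have $15$, $10$, $15$ and $10$ conjugates respectively, so
\[
n_e=2875-15-10\cdot12-15\cdot68-2\cdot10\cdot20=1320.
\]
Dividing by the orders of the Weyl groups gives the stated Euler number, which is an $S_5$-set with $2675$ elements. If a symmetric quintic has finitely many lines, then this set maps equivariantly onto them by Theorem~\ref{thm:main}(2).
\end{proof}

In particular no symmetric quintic has only simple lines, since it would then have $2875$ of them. We have not determined whether the bound $2675$ is attained. We close with an example in which the zeros are not isolated.

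\begin{example}
Consider the Dwork quintic $\sum x_i^5=5\psi\prod x_i$ with $\psi\ne0$, and let $\xi$ be a primitive fifth root of unity. The quintic contains the $375$ translates of the lines
\[
[u:-\xi^ku:v:-\xi^lv:0],\qquad k,l\in\Z/5.
\]
They are simple zeros, since along such a line the normal derivatives of the equation are nonzero multiples of $u^4$, $v^4$ and $u^2v^2$. The group $D_8$ acts on $(k,l)$ by signed permutations, so these lines contribute
\[
[S_5/e]+2[S_5/C_2^o]+2[S_5/C_2^e]+[S_5/D_8].
\]
For general $\psi$, the remaining lines form two curves of genus $626$ \cite{Mus}. By Theorem~\ref{thm:intro-quintic}, the local index of this pair of curves is
\[
10[S_5/e]+15[S_5/C_2^e]+5[S_5/C_3].
\]
Counting the last term twice gives $1200+900+400=2500$, which is their classical excess contribution $2(2\cdot626-2)$.
\end{example}

\end{document}
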